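\documentclass[10pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ooo}{\mathcal{O}}
\newcommand{\LLL}{\mathcal{L}}
\newcommand{\MMM}{\mathcal{M}}
\newcommand{\nnn}{\mathcal{N}}
\newcommand{\fff}{\mathcal{F}}
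\newcommand{\GGG}{\mathcal{G}}
\newcommand{\iii}{\mathcal{I}}
\newcommand{\NNN}{\mathfrak{n}}
\newcommand{\mm}{\mathfrak{m}}

\title{On Noether normalization of non-commutative graded algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Noether normalization fails for non-commutative graded algebras with good duality theory. There are noetherian Artin-Schelter Gorenstein algebras of Gelfand-Kirillov dimension two which are neither quotients of, nor finite over, any noetherian connected graded algebra of finite global dimension. The examples include a domain, a PI algebra and a Koszul algebra. The obstruction is the determinant of a higher Koszul complex in the sense of Lowen and Van den Bergh. In characteristic zero, it is the only obstruction for twisted homogeneous coordinate rings whose automorphism has finite order on the reduced scheme.
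\end{abstract}

\maketitle

\section{Introduction}

A finitely generated commutative connected graded algebra is a quotient of a polynomial ring, and it is a finite extension of another one. In non-commutative projective geometry, polynomial rings are replaced by the noetherian Artin-Schelter (AS) regular algebras \cite{AS}. A surjection or a finite map from such an algebra is the starting point for the regularity bounds in \cite{Jo}, for the classical complete intersections in \cite{KKZ}, and for the definition of concavity in \cite{KWZ}.

In this paper, a \emph{normalization} of a graded algebra $A$ is a graded homomorphism $R \lra A$ such that $R$ is noetherian, connected graded and of finite global dimension, and $A$ is a finitely generated $R$-module on both sides. This is a very weak notion. The map need not be injective or surjective, and there is no restriction on the dimension of $R$ or on the degrees of its generators.

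An algebra which is finite over a noetherian AS regular algebra satisfies the condition $\chi$ of Artin and Zhang and has finite cohomological dimension \cite[\S 8]{AZ}. Equivalently, it has a balanced dualizing complex \cite{VdB}. The noetherian algebras of Stafford and Zhang \cite{SZ} and of Rogalski \cite{Ro} fail $\chi$, so they admit no such map. The remaining question is whether a noetherian algebra \emph{with} a balanced dualizing complex always has a normalization. To our knowledge this was open, also for AS Gorenstein algebras and for PI algebras. Our main theorem gives a negative answer in both cases (see Theorem \ref{thmmain} and Corollary \ref{corkoszul}).

\begin{theorem}\label{intromain}
Let $k$ be an algebraically closed field and suppose $q \in k^{\ast}$ is not a root of unity. Put
$$A_q = k\langle x, y\rangle/(xw - qwx,\ yw - qwy), \qquad w = xy - yx.$$
Then $A_q$ is a noetherian AS Gorenstein PI algebra with Hilbert series $(1+t^2)/(1-t)^2$, and it has no normalization. There is a noetherian AS Gorenstein domain $C_q$, generated in degree one and with the same Hilbert series, which has no normalization either. The second Veronese subalgebra of $A_q$ is a Koszul example.
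\end{theorem}

Gelfand-Kirillov dimension two is the smallest in which this can happen (Remark \ref{remmin}). For generic $q$, a more basic feature of commutative Cohen-Macaulay rings is lost as well (see Theorem \ref{thmtrans}).

\begin{theorem}\label{introtrans}
If $k$ has characteristic zero and $q$ is transcendental over $\Q$, then $A_q$ and $C_q$ have no non-zero finite dimensional graded module of finite projective dimension, and none of finite injective dimension.
\end{theorem}

Our starting point is an idea of Lowen and Van den Bergh \cite[\S 4]{LV}. Non-commuting elements $f_1, \dots, f_e$ of an algebra $A$ have no Koszul complex. However, if they generate a nilpotent Lie algebra, they define a map to $A$ from the enveloping algebra $U$ of a finite dimensional nilpotent Lie algebra. The Chevalley-Eilenberg complex $k \otimes^L_U A$ is then a perfect complex which can take over the role of the Koszul complex. In \cite{LV} these ``higher Koszul complexes'' are used to lift compact generators to deformations.

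We use the construction in both directions. First, an arbitrary normalization $R \lra A$ gives a higher Koszul complex $k \otimes^L_R A$, whose Betti numbers are those of $k$ over $R$. If $A$ is a twisted homogeneous coordinate ring $B(X, \LLL, \sigma)$, this complex becomes an exact complex of vector bundles on $X$, and its determinant is a relation in $\Pic(X)$. Second, when $\sigma$ is infinitesimal, a relation of this kind is enough to find elements to which the original construction of \cite{LV} applies. The outcome is as follows (see Theorems \ref{thmobs} and \ref{thmconverse}).

\begin{theorem}\label{introcrit}
Let $\sigma$ be an automorphism of a projective scheme $X$ and let $\LLL$ be a $\sigma$-ample line bundle. If $B(X, \LLL, \sigma)$ has a normalization, then
$$((\sigma^{\ast})^m - 1)^r [\LLL] = 0 \quad \text{in } \Pic(X)$$
for some $m, r \geq 1$. Conversely, suppose that this relation holds, that $k$ has characteristic zero, that $\LLL$ is ample and that $\sigma$ has finite order on $X_{\red}$. Then $B(X, \LLL, \sigma)$ is finite over the enveloping algebra of a finite dimensional graded nilpotent Lie algebra.
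\end{theorem}

The closest earlier result we know is the classification by Artin, Tate and Van den Bergh \cite{ATV}. There the relations $(\sigma^{\ast} - 1)^2[\LLL] = 0$ and $(\sigma^{\ast} - 1)((\sigma^{\ast})^2 - 1)[\LLL] = 0$ single out the triples coming from regular algebras of dimension three. Our determinant identity extends these relations to finite maps from algebras of any finite global dimension. The examples arise because $\sigma$-ampleness only depends on numerical equivalence classes \cite{Ke}, whereas the determinant sees all of $\Pic(X)$.

We do not know whether the converse in Theorem \ref{introcrit} holds for arbitrary $\sigma$. Our method says nothing about ungraded homomorphisms, and it gives no example over the algebraic closure of a finite field.

\section{Twisted homogeneous coordinate rings}

In this section we recall the facts about twisted homogeneous coordinate rings that we need, and we derive a constraint on their perfect complexes (Proposition \ref{propdet}).

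Throughout, $k$ is an algebraically closed field. Graded algebras are $\mathbb{N}$-graded $k$-algebras with finite dimensional homogeneous components, and they are \emph{connected} if the degree zero part is $k$. Noetherian means left and right noetherian. We write $H_M(t)$ for the Hilbert series of $M$. A noetherian connected graded algebra $A$ is \emph{AS Gorenstein} if, on both sides, it has finite injective dimension and $\RHom_A(k, A)$ is a shift of $k$. It is \emph{AS regular} if moreover its global dimension is finite.

\subsection{Ampleness and duality}

Let $X$ be a non-empty projective $k$-scheme, possibly non-reduced, with an automorphism $\sigma$ and a line bundle $\LLL$. Define $\LLL_n$ for $n \in \Z$ by $\LLL_0 = \ooo_X$ and $\LLL_{n+1} = \LLL_n \otimes \sigma^{n\ast}\LLL$. Then $\LLL_{m+n} = \LLL_m \otimes \sigma^{m\ast}\LLL_n$. The twisted homogeneous coordinate ring is
$$B = B(X, \LLL, \sigma) = \bigoplus_{n \geq 0} H^0(X, \LLL_n), \qquad ab = a \otimes \sigma^{m\ast}b \quad (a \in B_m).$$
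Its opposite is isomorphic to $B(X, \LLL, \sigma^{-1})$, and its $m$-th Veronese subalgebra is $B^{(m)} = B(X, \LLL_m, \sigma^m)$. The bundle $\LLL$ is \emph{$\sigma$-ample} if for every coherent sheaf $\GGG$ we have $H^i(X, \GGG \otimes \LLL_n) = 0$ for $i > 0$ and $n \gg 0$.

\begin{theorem}\cite{AV}, \cite{Ke}\label{thmav}
\begin{enumerate}
\item If $\LLL$ is ample and a power of $\sigma$ acts trivially on numerical equivalence classes of line bundles, then $\LLL$ is $\sigma$-ample.
\item If $\LLL$ is $\sigma$-ample, then it is $\sigma^{-1}$-ample and $B$ is noetherian. Moreover, for every coherent $\GGG$, the sheaf $\GGG \otimes \LLL_n$ is globally generated for $n \gg 0$.
\end{enumerate}
\end{theorem}

Put $\mm = B_{>0}$, and write $(-)^{\vee}$ for the graded $k$-dual.

\begin{theorem}\cite{Ye}, \cite{AZ}, \cite{VdB}\label{thmdual}
Suppose $\LLL$ is $\sigma$-ample and $H^0(X, \ooo_X) = k$.
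\begin{enumerate}
\item The complex $D = \mathrm{R}\Gamma_{\mm}(B)^{\vee}$ is a balanced dualizing complex for $B$. In particular, on both sides $D$ has finite injective dimension and $\RHom_B(k, D) \cong k$.
\item As graded right modules, $H^0_{\mm}(B) = 0$, $H^1_{\mm}(B) = (\bigoplus_{n \in \Z} H^0(X, \LLL_n))/B$, and $H^{i+1}_{\mm}(B) = \bigoplus_{n \in \Z} H^i(X, \LLL_n)$ for $i \geq 1$.
\end{enumerate}
\end{theorem}

\subsection{Determinants of perfect complexes}

Let $A$ be a graded algebra, and let $F$ be a bounded complex of finitely generated free graded right $A$-modules, with $F_i = \bigoplus_j A(-j)^{\beta_{ij}}$. We put
$$p_F(t) = \sum_{i,j} (-1)^i \beta_{ij} t^j \in \Z[t, t^{-1}].$$
The group $\Pic(X)$, written additively, is a $\Z[t,t^{-1}]$-module with $t$ acting as $\sigma^{\ast}$.

\begin{proposition}\label{propdet}
Let $\LLL$ be $\sigma$-ample. Let $F$ be a bounded complex of finitely generated free graded right $B$-modules whose total homology is finite dimensional. Then $p_F(t) = (t-1)g(t)$ for some $g \in \Z[t,t^{-1}]$, and
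$$g(\sigma^{\ast})[\LLL] = 0 \quad \text{in } \Pic(X).$$
\end{proposition}

\begin{proof}
Write $p_F(t) = \sum_j c_j t^j$. By Lemma \ref{lemexact} below, there is a bounded exact complex of vector bundles on $X$ with terms $\bigoplus_j (\LLL_j^{-1})^{\beta_{ij}}$. Taking ranks gives $\sum_j c_j = 0$, so $t-1$ divides $p_F$. Taking determinants gives $\sum_j c_j [\LLL_j] = 0$. For every $j \in \Z$, the class $[\LLL_j]$ is obtained by applying the Laurent polynomial $(t^j - 1)/(t-1)$ to $[\LLL]$. It remains to note that
$$\sum_j c_j \frac{t^j - 1}{t-1} = \frac{p_F(t)}{t-1} = g(t). \qedhere$$
\end{proof}

\begin{lemma}\label{lemexact}
In the situation of Proposition \ref{propdet}, there is an exact complex $\fff$ with $\fff_i = \bigoplus_j (\LLL_j^{-1})^{\beta_{ij}}$.
\end{lemma}

\begin{proof}
A map $B(-j) \lra B(-j')$ of graded right modules is left multiplication by some $a \in B_{j-j'}$. The section $\sigma^{j'\ast}a$ of $\sigma^{j'\ast}\LLL_{j-j'} = \LLL_{j'}^{-1} \otimes \LLL_j$ defines a map $\LLL_j^{-1} \lra \LLL_{j'}^{-1}$. This assignment is additive and respects composition, so it turns $F$ into a complex $\fff$ with the required terms.

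For $n \geq j$, pulling back by $\sigma^j$ identifies $B(-j)_n$ with $H^0(X, \LLL_j^{-1} \otimes \LLL_n)$, compatibly with the above maps. Hence, for $n \gg 0$, the complex $H^0(X, \fff \otimes \LLL_n)$ is the degree $n$ part of $F$, which is exact.

Apply $\sigma$-ampleness to the finitely many sheaves of cycles and boundaries of $\fff$. For $n \gg 0$ we find that the homology of $H^0(X, \fff \otimes \LLL_n)$ is $H^0(X, \mathcal{H}_i(\fff) \otimes \LLL_n)$. This group therefore vanishes, whereas $\mathcal{H}_i(\fff) \otimes \LLL_n$ is globally generated. So $\mathcal{H}_i(\fff) = 0$.
\end{proof}

\section{Higher Koszul complexes}

In this section we attach a perfect complex to a normalization, following the pattern of \cite[\S 4]{LV}. Combined with Proposition \ref{propdet}, this yields our obstruction (Theorem \ref{thmobs}).

\subsection{The complex of a normalization}

Let $R$ be a connected graded algebra such that $\Tor^R(k,k)$ has finite total dimension. The minimal free resolution $P$ of the right module $k$ is then bounded, with finitely generated terms. We put $p_R = p_P$. This is a polynomial with constant term $1$, and $p_R(t) H_R(t) = 1$.

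\begin{definition}
The \emph{higher Koszul complex} of a graded homomorphism $R \lra A$ is the complex of free right $A$-modules $K_R(A) = P \otimes_R A$.
\end{definition}

The homology of $K_R(A)$ is $\Tor^R(k, A)$, and $p_{K_R(A)} = p_R$. In particular, this polynomial does not depend on $A$.

\begin{example}\label{exce}
Let $f_1, \dots, f_e \in A$ be homogeneous of positive degree, and suppose that all Lie monomials in the $f_i$ with at least $c$ brackets vanish. Let $\NNN$ be the quotient of the free Lie algebra on $x_1, \dots, x_e$ by these monomials, graded by $\deg x_i = \deg f_i$. It is finite dimensional, so its enveloping algebra $U(\NNN)$ is noetherian and AS regular. The assignment $x_i \longmapsto f_i$ defines a map $U(\NNN) \lra A$, and $K_{U(\NNN)}(A)$ is homotopy equivalent to the Chevalley-Eilenberg complex $\Lambda^{\ast}\NNN \otimes_k A$. Up to a change of sides, this is the complex of \cite{LV}. For $c = 1$ it is the Koszul complex of $f_1, \dots, f_e$.
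\end{example}

\begin{proposition}\label{propnorm}
Let $R \lra A$ be a normalization. Then $K_R(A)$ is defined, its total homology is finite dimensional, and $p_R(t)$ divides $(t^m - 1)^r$ in $\Z[t]$ for some $m, r \geq 1$.
\end{proposition}

\begin{proof}
The left $R$-modules $k$ and $A$ have bounded resolutions by finitely generated free graded modules. So $\Tor^R(k,k)$ and $\Tor^R(k,A)$ are finite dimensional.

The last claim is due to Stephenson and Zhang \cite{StZ}, and we recall how it follows from their theorem that a noetherian graded algebra has subexponential growth. By that theorem $H_R(t)$ converges on the open unit disc, so $p_R$ has no zero there. Hence $t^{\deg p_R}p_R(1/t)$ is a monic integer polynomial whose zeros are non-zero and lie in the closed unit disc. By Kronecker's theorem they are roots of unity.
\end{proof}

\subsection{The obstruction}

\begin{definition}
A line bundle $\LLL$ is \emph{$\sigma$-cyclotomic} if $((\sigma^{\ast})^m - 1)^r[\LLL] = 0$ in $\Pic(X)$ for some $m, r \geq 1$.
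\end{definition}

\begin{theorem}\label{thmobs}
Let $\LLL$ be $\sigma$-ample. If $B(X, \LLL, \sigma)$ has a normalization, then $\LLL$ is $\sigma$-cyclotomic.
\end{theorem}

\begin{proof}
Let $R \lra B$ be a normalization. By Proposition \ref{propnorm}, we may apply Proposition \ref{propdet} to $K_R(B)$. Thus $[\LLL]$ is annihilated by $p_R(t)/(t-1)$, which divides $(t^m - 1)^r$.
\end{proof}

\begin{remark}
For $p_R(t) = (1-t)^3$ and $p_R(t) = (1-t)^2(1-t^2)$, the proof gives the two relations from \cite{ATV} quoted in the introduction.
\end{remark}

\section{Algebras without normalization}

In this section we prove Theorems \ref{intromain} and \ref{introtrans}. We use two curves of arithmetic genus one, on whose Picard groups an automorphism acts with an arbitrary eigenvalue.

\subsection{Two curves}\label{parcurves}

Fix $q \in k^{\ast}$.

The \emph{cusp} is the cuspidal plane cubic. Its smooth locus is the additive group, with coordinate $u$, and $[\ooo(z)] \longmapsto (1, u(z))$ for smooth points $z$ defines an isomorphism $\Pic(X) \cong \Z \oplus k$. We let $\sigma$ be the automorphism which multiplies the $u$-coordinate of a point by $q^{-1}$.

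The \emph{ribbon} is $X = \Spec_{\PP^1}(\ooo \oplus \nnn)$, where $\nnn = \ooo(-2)$ is an ideal of square zero. Since $\ooo_X^{\ast} = \ooo_{\PP^1}^{\ast} \times (1 + \nnn)$, we have $\Pic(X) = \Z \oplus H^1(\PP^1, \nnn) \cong \Z \oplus k$. We let $\sigma$ act trivially on $\ooo_{\PP^1}$ and by multiplication by $q$ on $\nnn$.

In both cases
\begin{equation}\label{eqpic}
\sigma^{\ast}(d, c) = (d, qc) \qquad \text{on } \Pic(X) = \Z \oplus k.
\end{equation}
By Theorem \ref{thmav}, every line bundle with $d > 0$ is $\sigma$-ample.

\begin{lemma}\label{lemcurves}
Let $X$ be the cusp or the ribbon, and let $\MMM$ be a line bundle of class $(d,c)$.
\begin{enumerate}
\item We have $H^0(X, \ooo_X) = k$, and $X$ is Gorenstein with $\omega_X \cong \ooo_X$.
\item If $d < 0$, then $H^0(X, \MMM) = 0$.
\item If $d > 0$, or if $d = 0$ and $c \neq 0$, then $H^1(X, \MMM) = 0$. In this case $\dim H^0(X, \MMM)$ equals $d$ on the cusp and $2d$ on the ribbon.
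\end{enumerate}
\end{lemma}

\begin{proof}
For the cusp this is adjunction, Serre duality and Riemann-Roch. For the ribbon, $\nnn \cong \omega_{\PP^1}$, so $\omega_X = \mathcal{H}om_{\PP^1}(\ooo \oplus \nnn, \nnn)$ is free of rank one over $\ooo_X$. The other claims follow from the exact sequence
$$0 \lra \ooo_{\PP^1}(d-2) \lra \MMM \lra \ooo_{\PP^1}(d) \lra 0.$$
For $d = 0$ we use that the connecting map $H^0(\ooo) \lra H^1(\nnn)$ sends $1$ to $\pm c$.
\end{proof}

\begin{proposition}\label{propgor}
Let $(X, \sigma)$ be as above and let $\LLL$ have class $(d,c)$ with $d > 0$. Then $B = B(X, \LLL, \sigma)$ is a noetherian AS Gorenstein algebra.
\end{proposition}

\begin{proof}
By Theorem \ref{thmdual} and Lemma \ref{lemcurves}, the only non-zero local cohomology module of $B$ is $H^2_{\mm}(B) = \bigoplus_{m \geq 0} H^1(X, \LLL_{-m})$. Fix an isomorphism $\omega_X \cong \ooo_X$. Since $\LLL_{-m}^{-1} = \sigma^{-m\ast}\LLL_m$, Serre duality gives
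$$H^1(X, \LLL_{-m})^{\vee} = H^0(X, \sigma^{-m\ast}\LLL_m) = \sigma^{-m\ast}B_m.$$
An element $b \in B_j$ acts from the right on $H^1(X, \LLL_{-m-j})$ through the section $\sigma^{-(m+j)\ast}b$. For $a \in B_m$, the dual map therefore sends $\sigma^{-m\ast}a$ to
$$\sigma^{-(m+j)\ast}b \otimes \sigma^{-m\ast}a = \sigma^{-(m+j)\ast}(ba).$$
Thus the balanced dualizing complex is isomorphic to $B[2]$ as a complex of left modules, and $B$ is AS Gorenstein on the left. The same argument applies to $B^{\op} \cong B(X, \LLL, \sigma^{-1})$.
\end{proof}

\subsection{The algebras $A_q$ and $C_q$}

From now on in this section we suppose $q^2 \neq 1$. On the cusp we take $\LLL$ of class $(2,1)$, and we put $C_q = B(X, \LLL, \sigma)$. This is a domain because $X$ is integral. On the ribbon we take $\LLL$ of class $(1,1)$.

\begin{proposition}\label{proppres}
In both cases, $B = B(X, \LLL, \sigma)$ is generated in degree one and has Hilbert series $(1+t^2)/(1-t)^2$. For the ribbon, $B$ is isomorphic to the algebra $A_q$ of Theorem \ref{intromain}, and the ideal $(w)$ has square zero.
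\end{proposition}

\begin{proof}
By Lemma \ref{lemcurves} we have $\dim B_n = 2n$ for $n \geq 1$, which gives the Hilbert series.

We first check that $\LLL$ is globally generated. On the ribbon, $H^0(X, \LLL)$ maps isomorphically onto $H^0(\PP^1, \ooo(1))$. On the cusp, $\LLL \cong \ooo(z_0 + z_1)$ for the smooth points with $u(z_i) = i$, so the singular point is not a base point. A smooth point $z$ is not a base point either, since $H^1(X, \LLL(-z)) = 0$.

Consequently there is an exact sequence $0 \lra \LLL^{-1} \lra B_1 \otimes_k \ooo_X \lra \LLL \lra 0$. After tensoring with $\sigma^{\ast}\LLL_n$, we see that $B_1 \otimes B_n \lra B_{n+1}$ is surjective provided that $H^1(X, \LLL^{-1} \otimes \sigma^{\ast}\LLL_n) = 0$. This line bundle has class $(0, q-1)$ for $n = 1$, and positive degree for $n \geq 2$. So Lemma \ref{lemcurves} applies, and $B$ is generated in degree one.

Now let $X$ be the ribbon, and let $x, y$ be a basis of $B_1$. Restriction to $\PP^1$ is a homomorphism $B \lra k[x,y]$ with kernel $\bigoplus_n H^0(X, \nnn\LLL_n)$. This kernel contains $w = xy - yx$. Since $\sigma$ is trivial on $\PP^1$ and acts by $q$ on $\nnn$, we have $xw = qwx$ and $yw = qwy$. This gives a surjection $A_q \lra B$.

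In $A_q$ the element $w$ is normal and $A_q/(w) = k[x,y]$. As $w$ is quadratic in $x$ and $y$, the relations imply $w \cdot w = q^2\, w \cdot w$, whence $w^2 = 0$. So $(w)$ is a cyclic $k[x,y]$-module, and $\dim (A_q)_n \leq (n+1) + (n-1) = 2n$ for $n \geq 1$. The surjection is therefore an isomorphism.
\end{proof}

In particular, $A_q$ satisfies the polynomial identity $[a,b][c,d] = 0$.

\subsection{The main theorem}

\begin{theorem}\label{thmmain}
If $q$ is not a root of unity, then the noetherian AS Gorenstein algebras $A_q$ and $C_q$ have no normalization.
\end{theorem}

\begin{proof}
By \eqref{eqpic}, the second component of $((\sigma^{\ast})^m - 1)^r[\LLL]$ is $(q^m - 1)^r \neq 0$. So $\LLL$ is not $\sigma$-cyclotomic, and Theorem \ref{thmobs} applies.
\end{proof}

A noetherian graded algebra is finitely generated on both sides over each of its Veronese subalgebras. Hence no Veronese subalgebra of $A_q$ or $C_q$ has a normalization. Neither does a graded algebra which maps onto $A_q$ or $C_q$. For instance, the polynomial extensions $C_q[z_1, \dots, z_n]$ are AS Gorenstein domains without normalization, and they realize every integer Gelfand-Kirillov dimension $\geq 2$.

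\begin{corollary}\label{corkoszul}
If $q$ is not a root of unity, then $A = A_q^{(2)}$ is a noetherian Koszul AS Gorenstein algebra without normalization.
\end{corollary}

\begin{proof}
We have $A = B(X, \LLL_2, \sigma^2)$, so $A$ is noetherian and AS Gorenstein by Proposition \ref{propgor}. It remains to prove that $A$, regraded so that $w \in A_1$, is Koszul.

The algebra $S = A/wA = k[x,y]^{(2)}$ is a quadric hypersurface, hence Koszul. By the dimension count in Proposition \ref{proppres}, the kernel of left multiplication by $w$ on $A$ is $wA$. So the right $A$-module $S$ has the linear resolution
$$\cdots \lra A(-2) \overset{w}{\lra} A(-1) \overset{w}{\lra} A.$$
In the spectral sequence $\Tor^S_i(k, \Tor^A_j(S,k)) \Rightarrow \Tor^A_{i+j}(k,k)$, the term in position $(i,j)$ is therefore concentrated in internal degree $i + j$.
\end{proof}

\begin{theorem}\label{thmtrans}
Suppose $k$ has characteristic zero and $q$ is transcendental over $\Q$. Let $B$ be $A_q$ or $C_q$.
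\begin{enumerate}
\item If $F$ is a bounded complex of finitely generated free graded right $B$-modules with finite dimensional homology, then $p_F = 0$.
\item No non-zero finite dimensional graded $B$-module has finite projective dimension or finite injective dimension.
\item There is no graded homomorphism $R \lra B$, with $R$ connected graded but not necessarily noetherian, for which both $\Tor^R(k,k)$ and $\Tor^R(k,B)$ are finite dimensional.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Write $p_F = (t-1)g$ as in Proposition \ref{propdet}. By \eqref{eqpic} we have $g(q) = 0$, so $g = 0$.

(2) Let $M \neq 0$ be a finite dimensional graded right module of finite projective dimension. Its minimal resolution $F$ satisfies $p_F H_B = H_M \neq 0$, contradicting (1). Left modules are treated by passing to $B^{\op}$, which replaces $q$ by $q^{-1}$. Finally, if $M$ has finite injective dimension, then $M^{\vee}$ has finite projective dimension.

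(3) Apply (1) to $K_R(B)$, and recall that $p_R(0) = 1$.
\end{proof}

\begin{remark}\label{remmin}
Every noetherian connected graded algebra $A$ of Gelfand-Kirillov dimension at most one has a normalization. Indeed, let $N$ be its prime radical. By \cite{SSW}, $A/N$ is a finite module over its center, which is a finitely generated graded algebra of dimension at most one. So $A/N$ is finite over the subalgebra generated by one homogeneous central element of positive degree, possibly zero. A homogeneous lift of this element defines a map $k[z] \lra A$. This is a normalization, since $N$ is nilpotent and each $N^i/N^{i+1}$ is finitely generated over $A/N$ on both sides.
\end{remark}

\section{Infinitesimal twists}

In this section we show that the obstruction from Theorem \ref{thmobs} is the only one when $\sigma$ has finite order on $X_{\red}$. The normalizations we obtain are those of Example \ref{exce}, so the associated complexes are Chevalley-Eilenberg complexes. We assume that $k$ has characteristic zero.

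\subsection{The criterion}

\begin{theorem}\label{thmconverse}
Let $X$ be a projective scheme with an ample line bundle $\LLL$, and let $\sigma$ be an automorphism of $X$ whose restriction to $X_{\red}$ has finite order. The following are equivalent for $B = B(X, \LLL, \sigma)$:
\begin{enumerate}
\item $B$ has a normalization.
\item $B$ has a normalization $U(\NNN) \lra B$, where $\NNN$ is a finite dimensional positively graded Lie algebra.
\item $\LLL$ is $\sigma$-cyclotomic.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{thmav}, $\LLL$ is $\sigma$-ample and $B$ is noetherian. Clearly (2) implies (1), and (1) implies (3) by Theorem \ref{thmobs}.

Suppose (3) holds. Choose $m$ such that $\sigma^m$ is trivial on $X_{\red}$ and $((\sigma^{\ast})^m - 1)^r[\LLL] = 0$. The same relation holds for $[\LLL_m]$, and $B$ is finite over $B(X, \LLL_m, \sigma^m)$. So we may assume that
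\begin{equation}\label{equni}
\sigma|_{X_{\red}} = \mathrm{id} \qquad \text{and} \qquad (\sigma^{\ast} - 1)^r[\LLL] = 0.
\end{equation}
Put $\bar{\LLL} = \LLL|_{X_{\red}}$ and $S = \bigoplus_{n \geq 0} H^0(X_{\red}, \bar{\LLL}^n)$. Restriction is a homomorphism $B \lra S$, which we denote by $f \longmapsto \bar{f}$.

By Lemma \ref{lemnil} below, there is a graded subalgebra $B' \subseteq B$ which is nilpotent as a Lie algebra and maps onto $S_n$ for $n \gg 0$. Choose homogeneous $f_1, \dots, f_e \in B'$ of positive degree such that $S/(\bar{f}_1, \dots, \bar{f}_e)$ is finite dimensional. Example \ref{exce} provides a map $U = U(\NNN) \lra B$, and we show that it is finite.

Let $\nnn \subseteq \ooo_X$ be the nilradical. The ideals $\bigoplus_n H^0(X, \nnn^j\LLL_n)$ form a finite filtration of $B$. Its $j$-th subquotient embeds in the finitely generated $S$-module
$$M^j = \bigoplus_{n \geq 0} H^0(X_{\red}, \nnn^j/\nnn^{j+1} \otimes \bar{\LLL}^n).$$
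The action of $\sigma$ on $\nnn^j/\nnn^{j+1}$ induces an $S$-linear automorphism $\theta$ of $M^j$ of degree zero. The embedding is a map of $B$-bimodules if we let $f \in B_n$ act on $M^j$ by $\bar{f}$ from the right and by $\bar{f}\theta^n$ from the left. On either side, the quotient of $M^j$ by the action of $U_{>0}$ is $M^j/(\bar{f}_1, \dots, \bar{f}_e)M^j$, which is finite dimensional. By the graded Nakayama lemma, $M^j$ is finitely generated over $U$ on both sides. Since $U$ is noetherian, so are its sub-bimodules, and hence so is $B$.
\end{proof}

\subsection{A Lie nilpotent subalgebra}

We keep the notation of the above proof and assume \eqref{equni}. Then $\sigma$ is the identity on the underlying space of $X$, and it acts on the sheaf of algebras $\ooo_X$.

On each $\nnn^j/\nnn^{j+1}$ this action is $\ooo_{X_{\red}}$-linear. As the endomorphism algebra of a coherent sheaf on $X_{\red}$ is finite dimensional, $\sigma$ satisfies a non-zero polynomial equation over $k$ on $\ooo_X$. We obtain a finite decomposition into generalized eigenspaces
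$$\ooo_X = \bigoplus_{\lambda \in k^{\ast}} \ooo_{\lambda}, \qquad \ooo_{\lambda}\ooo_{\mu} \subseteq \ooo_{\lambda\mu}.$$
For $\lambda \neq 1$ we have $\ooo_{\lambda} \subseteq \nnn$. Thus $\ooo_1$ is a $\sigma$-stable sheaf of subalgebras which maps onto $\ooo_{X_{\red}}$ with nilpotent kernel.

\begin{lemma}\label{lemdescend}
There is an invertible $\ooo_1$-module $\LLL'$ with $\LLL \cong \ooo_X \otimes_{\ooo_1} \LLL'$.
\end{lemma}

\begin{proof}
Put $\mathcal{V} = \bigoplus_{\lambda \neq 1} \ooo_{\lambda}$. A unit of $\ooo_X$ can locally be written as $f(1+h)$ with $f \in \ooo_1^{\ast}$ and $h \in \nnn$. Send it to the $\mathcal{V}$-component of $\log(1+h)$. The logarithm and the exponential identify $1 + \nnn$ with $\nnn$, and $1 + (\nnn \cap \ooo_1)$ with $\nnn \cap \ooo_1$. So this rule is well defined and gives a $\sigma$-equivariant exact sequence
$$1 \lra \ooo_1^{\ast} \lra \ooo_X^{\ast} \lra \mathcal{V} \lra 0.$$
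The operator $\sigma^{\ast} - 1$ is invertible on $H^1(X, \mathcal{V})$. By \eqref{equni}, $[\LLL]$ maps to zero in this group, so it comes from $H^1(X, \ooo_1^{\ast})$.
\end{proof}

\begin{lemma}\label{lemnil}
There is a graded subalgebra $B' \subseteq B$ which is nilpotent as a Lie algebra, such that $B'_n \lra S_n$ is surjective for $n \gg 0$.
\end{lemma}

\begin{proof}
Define $\LLL'_n$ from $\LLL'$ in the same way as $\LLL_n$ from $\LLL$, with tensor products over $\ooo_1$. Then $\LLL'_n \subseteq \LLL_n$, and $B' = \bigoplus_{n \geq 0} H^0(X, \LLL'_n)$ is a subalgebra of $B$.

The subquotients of the filtration $\ooo_1 \cap \nnn^j$ of $\ooo_1$ are direct summands of the coherent sheaves $\nnn^j/\nnn^{j+1}$, and $\sigma$ acts on them unipotently. We refine this filtration using the images of the powers of $\sigma - 1$. The result is a chain of $\sigma$-stable ideals
$$\ooo_1 = \iii_0 \supseteq \iii_1 = \ooo_1 \cap \nnn \supseteq \dots \supseteq \iii_c = 0$$
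in which each $\iii_i/\iii_{i+1}$ is a coherent $\ooo_{X_{\red}}$-module with trivial action of $\sigma$.

Put $J^i = \bigoplus_n H^0(X, \iii_i\LLL'_n)$. Then $J^i/J^{i+1}$ embeds in $\bigoplus_n H^0(X_{\red}, \iii_i/\iii_{i+1} \otimes \bar{\LLL}^n)$. Under this embedding, left and right multiplication by $f \in B'$ both become multiplication by $\bar{f}$. Hence $[B', J^i] \subseteq J^{i+1}$, and all Lie monomials in $B'$ with at least $c$ brackets vanish.

Finally, Serre vanishing gives $H^1(X_{\red}, \iii_i/\iii_{i+1} \otimes \bar{\LLL}^n) = 0$ for all $i$ and $n \gg 0$. So $H^1(X, \iii_1\LLL'_n) = 0$ for $n \gg 0$, which proves surjectivity.
\end{proof}

\begin{corollary}
For $q^2 \neq 1$, the algebra $A_q$ has a normalization if and only if $q$ is a root of unity.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thmconverse} to the ribbon, using \eqref{eqpic} and Proposition \ref{proppres}.
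\end{proof}

\section{Appendix: The obstruction in matrices}

In this appendix we compare Proposition \ref{propdet} with a direct computation in $A = A_q$. For $q = 1$, the algebra $A$ is the enveloping algebra of the Heisenberg Lie algebra. Its Chevalley-Eilenberg complex is the first non-trivial higher Koszul complex written out in \cite[\S 4.3]{LV}. For general $q$, the natural candidate is
$$0 \lra A(-4) \overset{d_3}{\lra} A(-2) \oplus A(-3)^2 \overset{d_2}{\lra} A(-1)^2 \oplus A(-2) \overset{d_1}{\lra} A \lra 0,$$
where the following matrices act by left multiplication:
$$d_1 = \begin{pmatrix} x & y & w \end{pmatrix}, \qquad d_2 = \begin{pmatrix} y & w & 0 \\ -x & 0 & w \\ -1 & -qx & -qy \end{pmatrix}, \qquad d_3 = \begin{pmatrix} w \\ -qy \\ qx \end{pmatrix}.$$
The defining relations of $A$ say that $d_1 d_2 = 0$, and they give
$$d_2 d_3 = \begin{pmatrix} 0 \\ 0 \\ (q^2 - 1)w \end{pmatrix}.$$
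So this is a complex precisely when $q^2 = 1$.

The alternating Betti polynomial of the candidate is $(1-t)^2(1-t^2)$, and it too vanishes at $t = q$ precisely when $q^2 = 1$. For $q^2 \neq 1$, Proposition \ref{propdet} thus shows that no other choice of differentials on these modules gives a complex with finite dimensional homology. If $q$ is not a root of unity, Theorem \ref{thmmain} shows moreover that the defect cannot be repaired by passing to a larger noetherian regular algebra.

\end{document}
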